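\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{corol}{Corollary}
\def\Real{\mathbb{R}}
\def\Co{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\f{\mathfrak{f}}
\def\k{\mathfrak{k}}
\def\so{\mathfrak{so}}
\def\su{\mathfrak{su}}
\def\un{\mathfrak{u}}
\def\spp{\mathfrak{sp}}
\def\spin{\mathfrak{spin}}
\def\hol{\mathfrak{hol}}
\def\R{\mathcal{R}}
\def\P{\mathcal{P}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\vt{\vartheta}
\def\la{\langle}
\def\ra{\rangle}

\title{Metrics that realize Lorentzian holonomy algebras with prescribed curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Galaev proved that every weakly-irreducible not irreducible Berger algebra $\g\subset\so(1,n+1)$ is a holonomy algebra. We show that an analytic metric with the holonomy algebra $\g$ can be given an arbitrary curvature tensor of type $\g$ at a point. Any finite number of covariant derivatives of the curvature can be prescribed as well if and only if the orthogonal part of $\g$ has no factor $\spp(m)\oplus\spp(1)$, $m\geq2$. We also realize prescribed families of wave fronts, and find for each $\g$ the least number of derivatives of the curvature needed to span it.
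\end{abstract}

{\bf Mathematical subject codes:} 53C29, 53B30, 53C26

\section*{Introduction}

The Lorentzian holonomy algebras were classified in three steps. B\'erard-Bergery and Ikemakhen \cite{BI} divided the weakly-irreducible not irreducible subalgebras $\g\subset\so(1,n+1)$ into four types and realized the first two. Leistner \cite{Le} proved that the orthogonal part of a holonomy algebra is a Riemannian holonomy algebra. Galaev \cite{G06} constructed a metric for every remaining candidate; a simplified construction is in \cite{G15}. Globally hyperbolic examples and disconnected groups were studied later in \cite{BM,Baz,BLL}.

In the Riemannian case more than existence is known. Bryant's results \cite{Br87,Br96} show that the equations for a metric with special holonomy impose no hidden conditions on its jets. We ask the same question in Lorentzian signature: {\it suppose that the curvature tensor of a metric and its first $k$ covariant derivatives take values in $\g$ at one point; is there a metric with the holonomy algebra $\g$ and the same tensors at this point?} The metrics of \cite{G06} have flat wave fronts, so they realize only special curvature tensors.

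We answer this question for every $\g$ and every $k$. For $k=0$ the answer is always positive (Theorem \ref{T1}); this contains the realization theorem of \cite{G06}. For $k\geq1$ it is positive exactly when the orthogonal part has no quaternionic-K\"ahler factor (Theorem \ref{T2}). The exception comes from a rigidity property: quaternionic-K\"ahler wave fronts of non-zero scalar curvature can change only by homotheties, whereas the fronts of all other kinds can vary arbitrarily (Theorem \ref{T3}). The results are local. For the exceptional algebras we do not describe all realizable jets of order $k\geq1$.

The closest earlier work concerns normal forms. Boubel \cite{Bou} parameterized the germs of metrics of each type. Families of Riemannian structures as wave fronts were considered by Bryant for ${\rm Spin}(7)$ \cite{Br00}, by Leistner and Lischewski \cite{LL}, and by Ammann, Kr\"oncke and M\"uller for closed manifolds with parallel spinors \cite{AKM}. From \cite{G06} we take the coupling terms of the metric and the use of powers of the null coordinate to enlarge the holonomy. The complexes behind Lemma \ref{flat} are those of Salamon \cite{Sa} and Reyes Carri\'on \cite{RC}; see also \cite{BS}.

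\section{Preliminaries}

Let $V=\Real p\oplus E\oplus\Real q$ be Minkowski space, where $E$ is Euclidean of dimension $n$ and $p,q\perp E$ are isotropic with $\la p,q\ra=1$. We write points of $V$ as $y=vp+x+uq$, and identify $\Lambda^2V$ with $\so(V)$ by $(a\wedge b)y=\la b,y\ra a-\la a,y\ra b$.

For an orthogonal Lie algebra $\f$, let $\R(\f)$ be the space of $\f$-valued 2-forms satisfying the first Bianchi identity. Its elements can be viewed as symmetric tensors in $S^2\f$. For $\h\subset\so(E)$, let $\P(\h)$ be the space of linear maps $P:E\to\h$ for which the cyclic sum of $\la P(x_1)x_2,x_3\ra$ vanishes. If $R\in\R(\h)$ and $w\in E$, then $R(\cdot,w)\in\P(\h)$.

{\bf Theorem \cite{BI,Le,G06}.} {\it Up to conjugation, the weakly-irreducible not irreducible Berger subalgebras of $\so(V)$ are
$$\g=\{X+p\wedge\psi(X)\mid X\in\h\}+p\wedge N,$$
where $\h\subset\so(E)$ is a Riemannian holonomy algebra, $\psi$ is linear, $\psi([\h,\h])=0$, and
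\begin{description}
\item[type 1.] $N=V$, $\psi=0$;
\item[type 2.] $N=\Real p\oplus E$, $\psi=0$;
\item[type 3.] $N=\Real p\oplus E$, and $\psi:\h\to\Real q$ is non-zero;
\item[type 4.] $N=\Real p\oplus E'$, where $E=E'\oplus E''$ is an orthogonal sum, $\h\subset\so(E')$, and $\psi:\h\to E''\neq0$ is surjective.
\end{description}}

We fix such an algebra $\g$. There are decompositions $E=E_0\oplus E_1\oplus\dots\oplus E_s$ and $\h=\h_1\oplus\dots\oplus\h_s$ with $\h_i\subset\so(E_i)$ irreducible.

\begin{defin}
A factor $\h_i$ is {\rm free} if it is one of $\so(m)$, $\un(m)$, $\su(m)$, $\spp(m)$, $\g_2$, $\spin(7)$ in the standard representation. It is {\rm quaternionic} if it is $\spp(m)\oplus\spp(1)\subset\so(4m)$ with $m\geq2$, and {\rm symmetric} in all other cases. It is {\rm coupled} if $\psi(\h_i)\neq0$.
\end{defin}

Put $\k_i=\h_i\cap\ker\psi$. A coupled factor has $\k_i=[\h_i,\h_i]$; it is either $\un(m)$ or the isotropy algebra of a Hermitian symmetric space. For a symmetric factor, $R_*$ denotes the curvature tensor of a symmetric space with the isotropy algebra $\h_i$. For a quaternionic factor it denotes that of $\mathbb{H}P^m$, the base of the Hopf fibration of the unit sphere. In both cases the values of $R_*$ span $\h_i$.

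{\bf Theorem \cite{Al,G05,G10}.} {\it
{\rm 1)} The $\h_i$-component of $R\in\R(\g)$ equals $R_i+P_i\wedge du$, where $R_i\in\R(\k_i)$ and $P_i\in\P(\h_i)$ are forms on $E_i$. These may be arbitrary. The tensors for which all of them vanish are $(p\wedge T\,dy)\wedge du$ with $T\in S^2N$.

{\rm 2)} For a symmetric factor, $\R(\h_i)=\Real R_*$ and $\P(\h_i)=\{R_*(\cdot,w)\mid w\in E_i\}$.

{\rm 3)} For a quaternionic factor, $\R(\h_i)=\Real R_*\oplus\R(\spp(m))$ and $\P(\h_i)=\{R_*(\cdot,w)\mid w\in E_i\}\oplus\P(\spp(m))$.}

\medskip
All metrics below are germs at $0$, and $O(l)$ denotes terms vanishing to order at least $l$ at $0$. A {\it coframe} is a $V$-valued 1-form $\Theta$ equal to $dy$ at $0$. It defines the metric $\la\Theta,\Theta\ra$, whose connection form $\omega$ is determined by $d\Theta+\omega\wedge\Theta=0$. We call $\Theta$ a {\it $\g$-coframe} if $\omega$ takes values in $\g$. A metric has holonomy contained in $\g$ if and only if it comes from a $\g$-coframe. The holonomy algebra $\hol$ of an analytic metric is spanned by the values of the tensors $\nabla^jR$ at $0$ \cite{KN}. The same terminology is used on the spaces $E_i$.

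Suppose that $\Theta'-\Theta=\eta+O(k+3)$, where the coefficients of $\eta$ are homogeneous polynomials of degree $k+2$. Then $\omega'-\omega=\zeta+O(k+2)$, where $d\eta+\zeta\wedge dy=0$. We say that $\Theta'$ {\it differs from $\Theta$ by the symbol $\rho=d\zeta$ of degree $k$}. The form $\rho$ is closed, its value at each point is a curvature tensor, and at $0$ we have
\begin{equation}\label{symb}
\nabla^jR'=\nabla^jR\quad(j<k),\qquad \nabla^kR'=\nabla^kR+\partial^k\rho .
\end{equation}
Symbols of the same degree add when such changes are composed. Conversely, if two metrics have the same $\nabla^jR$ at $0$ for $j<k$, then their radially parallel coframes in normal coordinates differ by $O(k+2)$.

\begin{defin}
A metric is {\rm admissible of order $k$} if $R,\nabla R,\dots,\nabla^kR$ take values in $\g$ at the point $0$.
\end{defin}

Consider an analytic system $\E(\sigma)=0$ of differential equations of order $\nu$. For $l\geq\nu$ we call $\sigma$ an {\it $l$-solution} if $\E(\sigma)=O(l-\nu+1)$. This depends only on the $l$-jet of $\sigma$. We say that $\sigma$ {\it prolongs} if it has the same $l$-jet as some $(l+1)$-solution. We use Malgrange's form of the Cartan--K\"ahler theorem and Bryant's involutivity results.

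{\bf Theorem \cite[Appendix]{Ma}.} {\it Let $\sigma_0$ be an $l_0$-solution. Suppose that for all $l\geq l_0$ every $l$-solution with the $l_0$-jet of $\sigma_0$ prolongs. Then there is an analytic solution with this $l_0$-jet.}

{\bf Theorem \cite{Br87,Br96}.} {\it If $\f$ is free, then the first order system for $\f$-coframes is formally integrable: every $l$-solution prolongs.}

\medskip
Finally, let $a_1,\dots,a_r,b_1,\dots,b_r$ be a basis of the constant complex vector fields on $\Real^{2r}$, and put $\Delta_{jk}=b_ja_k-b_ka_j$. In the ring $\Co[a,b]$ these minors generate a prime ideal. The quotient ring is Cohen--Macaulay of dimension $r+1$, and the relations between the minors are generated by the cyclic sums of $a_i\Delta_{jk}$ and of $b_i\Delta_{jk}$ \cite[\S18.5, \S A2.6]{Ei}. Hence any non-zero constant field is a non-zero-divisor in the quotient. The pair $a_1,b_2$ is a regular sequence there, since it cuts the dimension by two.

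Polynomials on $\Real^{2r}$ form the graded dual of $\Co[a,b]$. Writing $\H$ for the space of polynomials annihilated by all $\Delta_{jk}$, we obtain the following.
\begin{description}
\item[(D1)] A skew-symmetric polynomial matrix $C$ for which the cyclic sums of $a_iC_{jk}$ and of $b_iC_{jk}$ vanish has the form $C_{jk}=\Delta_{jk}\chi$.
\item[(D2)] Let the fields $\partial_\alpha$ be either a single non-zero constant field or a basis of the span of $a_1,b_2$. If $\chi_\alpha\in\H$ and $\partial_\alpha\chi_\beta=\partial_\beta\chi_\alpha$, then $\chi_\alpha=\partial_\alpha\sigma$ for some $\sigma\in\H$.
\end{description}

\section{Main results}

{\bf Construction of the metrics.}
A dot denotes $\partial/\partial u$, and $d_x$ is the differential along $E$. For each $i\geq1$ take an analytic family $\vt_i$ of $\k_i$-coframes on $E_i$ with parameter $u$, normalized only at $x=u=0$. Let $\alpha_i$ be its connection form, and put $F^\flat=\la F\vt_i\wedge\vt_i\ra$ for skew-symmetric $F$. Take an analytic $\h_i$-valued function $F_i(x_i,u)$ such that
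\begin{equation}\label{closed}
d_x\bigl(\la\dot\vt_i\wedge\vt_i\ra+F_i^\flat\bigr)=0 .
\end{equation}
Let $A_i$ be the radial $d_x$-primitive of the form in brackets. Let $\vt=dx_0+\sum\vt_i$, and let $\alpha,F,A$ be the sums of $\alpha_i,F_i,A_i$. Take an analytic function $f_0$ of the linear forms $\la e,y\ra$, $e\in N$, with $f_0(0)=0$. Put $f=\la\psi(F),y\ra+f_0$ and
\begin{equation}\label{model}
\Theta=(dv+A+f\,du)\,p+\vt+du\,q,\qquad g=2du\,(dv+A+f\,du)+\la\vt,\vt\ra .
\end{equation}
Substitution into $d\Theta+\omega\wedge\Theta=0$ gives
\begin{equation}\label{conn}
\omega=\alpha+F\,du+p\wedge\bigl((Z+f_vq)\,du-\dot\vt-F\vt\bigr),\qquad \la Z,\vt\ra=d_xf-\dot A-f_vA,
\end{equation}
where $Z$ is $E$-valued. For each of the four types $Z+f_vq\equiv\psi(F)$ modulo $N$. Thus $\Theta$ is a $\g$-coframe. The metrics of \cite{G06} are those with $\vt=dx$ and $F$ linear in $x$.

For a metric with holonomy in $\g$, the {\it wave fronts} are the hypersurfaces tangent to the parallel distribution $p^\perp$, taken modulo their null generators. Each is locally a Riemannian product with factors corresponding to the $E_i$. For (\ref{model}) these factors carry the metrics $\la\vt_i,\vt_i\ra$.

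\begin{theorem}\label{T1}
For every $R\in\R(\g)$ there is an analytic metric whose holonomy algebra is $\g$ and whose curvature tensor at $0$ is $R$.
\end{theorem}

\begin{theorem}\label{T2}
The following conditions are equivalent.
\begin{itemize}
\item[\rm 1)] The orthogonal part $\h$ has no quaternionic factor.
\item[\rm 2)] For every $k$ and every metric admissible of order $k$, there is an analytic metric with the holonomy algebra $\g$ and the same $R,\nabla R,\dots,\nabla^kR$ at $0$.
\item[\rm 3)] For every metric admissible of order $1$, there is a smooth metric with holonomy contained in $\g$ and the same $R,\nabla R$ at $0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
{\rm 1)} For the free and symmetric factors, let $\vt_i$ be arbitrary analytic families of $\k_i$-coframes. For the quaternionic factors, let $\vt_i=c_i(u)\vt_i^0$, where $\vt_i^0$ has non-zero scalar curvature. Then there is an analytic metric with the holonomy algebra $\g$ and with these wave fronts.

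{\rm 2)} Let a smooth metric have holonomy contained in $\g$. If a quaternionic factor of the wave front through $0$ has non-zero scalar curvature, then the corresponding factors of the nearby fronts are locally homothetic to one fixed metric.
\end{theorem}

\begin{corol}\label{C}
For every $\g$ there is an analytic metric with the holonomy algebra $\g$ such that the values of $R$ and $\nabla R$ at $0$ span $\g$. The values of $R$ alone can span $\g$ if and only if every coupled symmetric factor is of the form $\un(m)\subset\so(S^2\Co^m)$.
\end{corol}

{\bf Explanation of the idea.}
By (\ref{conn}), the $\h_i$-component of the connection is $\alpha_i+F_i\,du$. So $\vt_i$ controls $R_i$, the function $F_i$ controls $P_i$, and $f_0$ controls the rest of the curvature. The only constraint is (\ref{closed}), an overdetermined system for $F_i$ on a curved space. For free factors it is solved by a Poincar\'e lemma. For symmetric factors it reduces to a flat connection. For quaternionic factors it is obstructed, and Theorem \ref{T1} requires a front with a Killing field.

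\medskip
{\bf The free factors.} We write $\f\wedge\Lambda^1$ for the space of 3-forms spanned by products of elements of $\f$ with 1-forms.

\begin{lem}\label{flat}
Let $\f$ be free. If $\beta$ is a polynomial 2-form with $d\beta\in\f\wedge\Lambda^1$ at every point, then $\beta$ is the sum of an exact and an $\f$-valued polynomial form.
\end{lem}

{\it Proof.} For $\so(m)$ there is nothing to prove. For the unitary algebras $\beta^{0,2}$ is $\bar\partial$-closed, so after subtracting an exact form we may assume that $\beta$ has type $(1,1)$. This settles $\un(m)$. For $\su(m)$ we remove the trace by a form $i\partial\bar\partial\chi$, since the Laplacian is surjective on polynomials.

For $\spp(m)$, let $\varepsilon$ be the standard symplectic matrix on $\Co^{2m}$, and put $a_j=\partial/\partial\bar z^j$, $b_j=\sum_k\varepsilon_{jk}\partial/\partial z^k$. Let $s$ be the homomorphism of exterior algebras that fixes $d\bar z^j$ and sends $dz^k$ to $\sum_j\varepsilon_{jk}d\bar z^j$. Its kernel on $(1,1)$-forms is $\spp(m)\otimes\Co$. Hence $s(\partial\beta)=s(\bar\partial\beta)=0$. These are the hypotheses of (D1) for the matrix of $s(\beta)$, so $s(\beta)=s(\partial\bar\partial\chi)$ for some $\chi$. Then $\beta-{\rm Re}\,\partial\bar\partial\chi$ takes values in $\spp(m)$.

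For $\spin(7)$, let $\pi$ be the projection onto $\f^\perp\subset\Lambda^2$. The stabilizer $G_2$ of a non-zero covector acts irreducibly on $\f^\perp$. By Schur's lemma, $\pi dd^*$ is a non-zero multiple of the Laplacian on $\f^\perp$-valued forms. Thus $\pi d$ is surjective on polynomials.

For $\g_2$, let $\Psi$ be the invariant 4-form, so that $\g_2$ is the kernel of $\beta\mapsto\beta\wedge\Psi$. The 1-form $Y=*(\beta\wedge\Psi)$ is coclosed. The operator ${\rm curl}\,X=*(dX\wedge\Psi)$ satisfies ${\rm curl}^2=d^*d$. Solve $\Delta X=Y$. Then $d^*X$ is harmonic. Since $\partial/\partial x^1$ is surjective on harmonic polynomials, we can subtract a harmonic 1-form from $X$ to get $d^*X=0$. Now $Y={\rm curl}^2X$, so $\beta-d\,{\rm curl}X$ takes values in $\g_2$. $\Box$

\begin{lem}\label{curved}
Let $\f$ be free, and let $\vt$ be an analytic family of coframes whose connection form normalizes $\f$. Let $\gamma$ be an analytic family of $d_x$-closed 3-forms lying in $\f\wedge\Lambda^1$ with respect to $\vt$. If $G$ is an analytic $\f$-valued function with $d_xG^\flat-\gamma=O(l)$, $l\geq0$, then there is an analytic $\f$-valued $F=G+O(l+1)$ with $d_xF^\flat=\gamma$.
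\end{lem}

{\it Proof.} The covariant derivative of $G$ is $\f$-valued, so the error $d_xG^\flat-\gamma$ lies in $\f\wedge\Lambda^1$. It is also closed. Its part of degree $l$ in $(x,u)$ has both properties with respect to the coframe $dx$. We apply Lemma \ref{flat} to a primitive of the coefficient of each power of $u$. This shows that the part of degree $l$ is removed by adding to $G$ an $\f$-valued polynomial of degree $l+1$. So all approximate solutions prolong, and Malgrange's theorem applies. $\Box$

Differentiating $d_x\vt_i+\alpha_i\wedge\vt_i=0$ with respect to $u$, we get
\begin{equation}\label{ideal}
d_x\la\dot\vt_i\wedge\vt_i\ra=-\la\dot\alpha_i\wedge\vt_i\wedge\vt_i\ra\in\k_i\wedge\Lambda^1 .
\end{equation}
Therefore Lemma \ref{curved} applies to the equation (\ref{closed}) for every free factor.

\begin{lem}\label{fam}
Let $\f$ be free and let $\vt$ be an analytic family of $\f$-coframes. Let $\rho$ be a $d_x$-closed 2-form in $dx$, homogeneous of degree $k$ in $(x,u)$, whose value at each point lies in $\R(\f)$. Then there is an analytic family of $\f$-coframes $\vt'=\vt+O(k+2)$ whose curvature form differs from that of $\vt$ by $\rho+O(k+1)$.
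\end{lem}

{\it Proof.} Write $\rho=d_x\zeta$ with $\zeta$ homogeneous and $\f$-valued. By the Bianchi identity, $-\zeta\wedge dx=d_x\eta$ with $\eta$ homogeneous of degree $k+2$. Then $\vt+\eta$ is a $(k+2)$-solution of the system for families, with independent variables $(x,u)$. It remains to show that every $l$-solution $\tilde\vt$ of this system prolongs.

Expand a family into parts $\vt^{(j)}(u)$ of degree $j$ in $x$. The part of the system of degree $j-1$ in $x$ reads
$$L_j(\vt^{(0)})\,\vt^{(j)}=Q_j(\vt^{(0)},\dots,\vt^{(j-1)}).$$
The rank of the linear map $L_j$ is constant, as a linear change of coordinates shows. By Bryant's theorem this equation is solvable whenever the preceding ones hold. Put $\vt^{(0)}=\tilde\vt^{(0)}$. Inductively, $\tilde\vt^{(j)}$ solves the $j$-th equation modulo $u^{l+1-j}$. Since the rank is constant, there is an analytic solution $\vt^{(j)}\equiv\tilde\vt^{(j)}$ modulo $u^{l+1-j}$. The sum of these for $j\leq l+1$ is an $(l+1)$-solution with the $l$-jet of $\tilde\vt$. $\Box$

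\medskip
{\bf The symmetric factors.} In this part $\h_i$ is symmetric. In normal coordinates, the symmetric space with curvature $\lambda R_*$ has the $\h_i$-coframe
$$\vt_\lambda=\sum_{j\geq0}\frac{(-\lambda R_x)^j}{(2j+1)!}\,dx,\qquad R_x=R_*(\cdot,x)x .$$
Since $R_x$ is a symmetric operator, the family $\vt_{\lambda(u)}$ satisfies $\la\dot\vt\wedge\vt\ra=0$. Let $K\in\so(E_i)$ commute with $\h_i$, and consider on this space the system
\begin{equation}\label{kill}
\nabla_aF=R_*(a,\xi),\qquad\nabla_a\xi=(\lambda F+K)a
\end{equation}
for an $\h_i$-valued function $F$ and a vector field $\xi$.

\begin{lem}\label{sym}
The system {\rm(\ref{kill})} has a unique solution for any initial values at $0$. It depends analytically on $\lambda$ and satisfies $dF^\flat=0$. Every homogeneous polynomial $\h_i$-valued 2-form that is closed on flat $E_i$ is the leading term of a solution $F$, with $K$ and the initial values independent of $\lambda$.
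\end{lem}

{\it Proof.} An endomorphism $T$ satisfies
\begin{equation}\label{T}
R_*(Ta,b)+R_*(a,Tb)=0\quad\text{for all }a,b
\end{equation}
if and only if $XT+T^tX=0$ for all $X\in\h_i$, because the kernel of $R_*$ on $\Lambda^2E_i$ is $\h_i^\perp$. In particular $K$ satisfies (\ref{T}). The integrability conditions of (\ref{kill}) are
$$\lambda R_*(a,\xi)b-\lambda R_*(b,\xi)a=\lambda R_*(a,b)\xi,\qquad R_*(b,Ta)-R_*(a,Tb)=\lambda[R_*(a,b),F],$$
where $T=\lambda F+K$. The first is the Bianchi identity. The second follows from the $\h_i$-invariance of $R_*$ and from (\ref{T}) for $K$. The Bianchi identity also gives $dF^\flat=0$.

Let $G$ be a closed $\h_i$-valued form on flat space. Its derivative lies in $\P(\h_i)$, so $\partial_aG=R_*(a,\xi)$ for a vector field $\xi$. By the symmetry of second derivatives, $T=\partial\xi$ satisfies (\ref{T}). Let $S$ be the symmetric part of $T$, and let $X_j$ be an orthonormal basis of $\h_i$. By irreducibility $\sum X_j^2=-c\cdot{\rm id}$ with $c>0$. From $X_jT+T^tX_j=0$ we get $\sum X_jSX_j=cS$, and hence
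$$\sum|X_jS+SX_j|^2=2c|S|^2-2c|S|^2=0 .$$
So $S$ anticommutes with $\h_i$. It therefore both commutes and anticommutes with $[\h_i,\h_i]$. Since $[\h_i,\h_i]E_i=E_i$, we get $S=0$.

Thus $\xi$ is a Killing field, and $T$ is a constant skew-symmetric operator $K$ commuting with $\h_i$. Consequently
$$G=F(0)+R_*(x,\xi(0))+\tfrac12R_*(x,Kx).$$
Each of the three summands is the leading term of the solution of (\ref{kill}) for which the other two data vanish. $\Box$

We call the data $(\vt_i,F_i)$ {\it standard} if $\vt_i=\vt_{\lambda(u)}$ and $F_i$ solves (\ref{kill}), with $K$ and the initial values analytic in $u$. They satisfy (\ref{closed}). For a coupled symmetric factor $\R(\k_i)=0$, and we require $\lambda=0$.

\medskip
{\bf The quaternionic factors.}

\begin{lem}\label{quat}
Let $W\in\R(\spp(m))$.
\begin{itemize}
\item[\rm 1)] For every $w\neq0$ there is an analytic hyperk\"ahler metric with curvature $W$ at $0$ and with a triholomorphic Killing field equal to $w$ at $0$.
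\item[\rm 2)] For every $\lambda\neq0$ there is an analytic metric with holonomy contained in $\spp(m)\oplus\spp(1)$ and with curvature $\lambda R_*+W$ at $0$.
\end{itemize}
\end{lem}

{\it Proof.} Let $r$ be even, and let $\{\,,\}$ be the holomorphic Poisson bracket on $\Co^r$ whose matrix $\varepsilon$ pairs $z^{2j-1}$ with $z^{2j}$. Let $\varphi_0=\sum\pm|z^j|^2$, with equal signs in each pair. Put $a_j=\partial/\partial\bar z^j$ and $b_j=\{a_j\varphi_0,\cdot\}$. Consider real potentials $\varphi=\varphi_0+\chi$, where $\chi=O(4)$ at a base point, and the system
$$\E_{jk}:=\{a_j\varphi,a_k\varphi\}-\varepsilon_{jk}=0 .$$
It says that the complex Hessian $H$ of $\varphi$ is a symplectic matrix. Its solutions therefore define hyperk\"ahler metrics. The linearization at $\varphi_0$ is $\Delta_{jk}$.

The cyclic sums of $a_i\E_{jk}$ and of $\{a_i\varphi,\E_{jk}\}$ vanish identically. By (D1), the leading term of $\E$ can be removed by adding a polynomial to $\chi$. This polynomial can be replaced by its real part, because the system can be written as the equality $H=\varepsilon(H^t)^{-1}\varepsilon^{-1}$ of Hermitian matrices. Thus all $l$-solutions prolong.

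The curvature at the base point is given by the part of $\chi$ of bidegree $(2,2)$. The tensor $W$ corresponds to a real quartic $\chi_4\in\H$ of this bidegree on $\Co^{2m}$. We impose additional equations $D_\alpha\chi=0$.

In case 1), take $r=2m$, the base point $0$, and $D_1=\partial_w$. The elements of $\H$ that are at most linear in $\bar z$ are $h_0+\sum\bar z^kb_kh_1$ with holomorphic $h_0,h_1$, and $\partial_w$ maps this space onto itself. The cubic $\partial_w\chi_4$ is the real part of such an element. So we can alter $\chi_4$, without changing its $(2,2)$-part, to achieve $D_1\chi_4=0$.

In case 2), take $r=2m+2$. Let $\chi_4$ depend on $z^3,\dots,z^r$, give $|z^1|^2+|z^2|^2$ the sign of $\lambda$, and take the base point $(1,0,\dots,0)$. With $\mathcal Z=\sum z^j\partial/\partial z^j$, put $D_1=\mathcal Z+\bar{\mathcal Z}-2$ and $D_2=i(\mathcal Z-\bar{\mathcal Z})$. Then $D_\alpha\varphi_0=0$ and $D_\alpha\chi_4=O(4)$.

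In both cases the $D_\alpha$ are commuting infinitesimal symmetries of the system, and their principal parts $\partial_\alpha$ at the base point are as in (D2). Suppose that $\E=O(l-1)$ and $D_\alpha\chi=O(l)$ for some $l\geq4$. After a correction of degree $l+1$ we have $\E=O(l)$. The parts $\chi_\alpha$ of degree $l$ of $D_\alpha\chi$ then lie in $\H$ and satisfy $\partial_\alpha\chi_\beta=\partial_\beta\chi_\alpha$. By (D2) they are removed by subtracting a real element of $\H$ of degree $l+1$, and this preserves $\E=O(l)$. We apply Malgrange's theorem to the second order system $\E=0$, $D_\alpha\chi=0$, $dD_\alpha\chi=0$, and obtain an analytic solution with the quartic term $\chi_4$.

In case 1) the translation by $w$ is the required field. In case 2) the Euler field $X$ satisfies $\nabla X={\rm id}$, so the metric is a hyperk\"ahler cone, possibly indefinite. The level set $\la X,X\ra=\pm1$ fibres locally over a quaternionic-K\"ahler manifold \cite{Sw}. By the Gauss and O'Neill formulas, its curvature at the image of the base point is $\pm R_*+W$. Since $W$ is arbitrary, rescaling completes the proof. $\Box$

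\begin{lem}\label{rigid}
Let $\Theta$ be a smooth $\g$-coframe with $E_i$-component $\vt_i$, where $\h_i$ is quaternionic, and put $\tau=\la p,\Theta\ra$. Write the components of the curvature in this coframe as $R_i=\lambda R_*+W$ and $P_i=R_*(\cdot,w)+P'$, where $W$ and $P'$ take values in $\spp(m)$. Suppose that $\lambda(0)\neq0$.

Then near $0$ the kernel of $\vt'=\vt_i+\lambda^{-1}w\,\tau$ is tangent to the fibres of a submersion onto a Riemannian manifold $Q$. This submersion maps the $i$-th factor of every wave front homothetically. The zero set of $W$ is a union of fibres.
\end{lem}

{\it Proof.} Let $\kappa_1,\kappa_2,\kappa_3$ be the standard K\"ahler forms of $E_i$. The projection $\g\to\spp(1)$ is a homomorphism, so it defines a connection. Up to a constant factor, the components of its curvature are $\lambda\kappa_a(\vt',\vt')$. The corresponding Chern--Weil form
$$\Phi=\lambda^2\sum\kappa_a(\vt',\vt')\wedge\kappa_a(\vt',\vt')$$
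is closed, and its kernel is $\ker\vt'$. Hence this distribution is integrable, and $\Phi$ descends to the local space of leaves $Q$. For $m\geq2$ the stabilizer of $\sum\kappa_a\wedge\kappa_a$ in ${\rm GL}(4m,\Real)$ has the Lie algebra $\spp(m)\oplus\spp(1)$. So the metric $|\lambda|\la\vt',\vt'\ra$ and the quaternionic structure descend too.

Through a given point, take a $4m$-dimensional submanifold on which $\tau=0$ and which is transversal to the fibres. On it $\vt_i$ is a coframe whose connection form is the $\h_i$-component of $\omega$ and whose curvature is $R_i$. It represents the $i$-th factor of the front. This metric is Einstein, so $\lambda$ is constant on the submanifold, and the projection to $Q$ is a homothety. Thus $W$ vanishes at the point if and only if the curvature of $Q$ at its image is a multiple of $R_*$. $\Box$

\medskip
{\bf The remaining curvature and the holonomy.}

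\begin{lem}\label{rest}
Let $\rho$ be a closed homogeneous 2-form of degree $k$ whose value at each point lies in $\R(\g)$ and whose $\h$-component is zero. By changing $f_0$, we can change any coframe {\rm(\ref{model})} by the symbol $\rho$.
\end{lem}

{\it Proof.} We have $\rho=(p\wedge T\,dy)\wedge du$, where $T(y)\in S^2N$ is regarded as a quadratic form on $p^\perp$. Since $d\rho=0$, on each hyperplane $u={\rm const}$ the form $T$ is the Hessian of a polynomial $h$. We may take $h$ homogeneous of degree $k+2$ and vanishing to second order on $\Real q$. As $T$ annihilates $N^\perp$, the polynomial $h$ depends only on the forms $\la e,y\ra$, $e\in N$. By (\ref{conn}), adding $h$ to $f_0$ changes $\omega$ by $(p\wedge{\rm grad}\,h)\,du+O(k+2)$. $\Box$

Given $\vt_i$, we call $P\in\P(\h_i)$ {\it extendable} if there is an analytic $\h_i$-valued function $G=P(x)+O(2)$ with $d_xG^\flat=0$. By Lemmas \ref{curved} and \ref{sym}, every $P$ is extendable for a free factor, and for a symmetric factor with standard data. For a quaternionic factor, Lemma \ref{curved} shows that every $P\in\P(\spp(m))$ is extendable.

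\begin{lem}\label{hol}
Suppose that each $\h_i$ is generated by the values of the extendable elements together with the values of the curvature of $\vt_i$ at $0$. Then for every $k$ the data $F$ and $f_0$ can be changed so that the metric {\rm(\ref{model})} has the holonomy algebra $\g$ and the same $R,\dots,\nabla^kR$ at $0$.
\end{lem}

{\it Proof.} Among all metrics obtained by changing $F$ and $f_0$ without changing these tensors, choose one with $\dim\hol$ maximal. Choose $l>k$ such that the values of $\nabla^jR$, $j<l$, span $\hol$. Suppose that we change $F$ and $f_0$ so that $\Theta$ changes by a symbol $\rho$ of degree $l$. By (\ref{symb}), the new holonomy algebra contains $\hol$ and the values of $\rho$. By maximality these values lie in $\hol$.

Adding $u^l\la e,y\ra^2$ to $f_0$, where $e\in N$, shows that $p\wedge N\subset\hol$. Adding $u^lG$ to $F_i$, where $G$ extends $P$, gives a symbol with the $\h$-component $u^lP\wedge du$. So the projection of $\hol$ to $\h$ contains the values of $P$. It also contains the values of the curvature of $\vt_i$. Hence this projection is $\h$, and $\hol=\g$. $\Box$

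\medskip
{\bf Proof of Theorem \ref{T1}.}
For each $i$ we find a coframe $\vt_i$, independent of $u$, which has the curvature $R_i$ at $0$ and for which $P_i$ is extendable. For free factors use Lemma \ref{fam} with $k=0$ and restrict to $u=0$; if $\k_i=0$, take $dx_i$. For symmetric factors use $\vt_\lambda$. For a quaternionic factor write $R_i=\lambda R_*+W$.

Suppose that $\lambda\neq0$. Conjugation by $\exp(p\wedge e)$, $e\in E_i$, preserves $\g$ and changes $P_i$ by $\pm R_i(\cdot,e)$. We may therefore assume that $P_i\in\P(\spp(m))$, and use part 2) of Lemma \ref{quat}. The values of $R_i$ and of $\P(\spp(m))$ span $\h_i$.

Suppose that $\lambda=0$. Choose $w\neq0$ such that $P_i\in\Real R_*(\cdot,w)+\P(\spp(m))$. Take an $\spp(m)$-coframe of the metric from part 1) of Lemma \ref{quat}, and let $\xi$ be the Killing field. We claim that $R_*(\cdot,w)$ is extendable. The $\spp(1)$-component of $R_*(\cdot,\xi)$ is a constant multiple of $\sum(\iota_\xi\kappa_a)I_a$, where the $I_a$ are the complex structures. The forms $\iota_\xi\kappa_a$ are closed. So this component equals $\nabla G_1$ for an $\spp(1)$-valued function $G_1$ with $G_1(0)=0$. The Bianchi identity for $R_*$ gives $dG_1^\flat\in\spp(m)\wedge\Lambda^1$. Apply Lemma \ref{curved} with $\f=\spp(m)$, $\gamma=-dG_1^\flat$, $l=1$, and with $G$ the $\spp(m)$-component of $R_*(x,w)$. Adding $G_1$ to the result proves the claim. Thus $P_i$ is extendable, and the values of the extendable elements span $\h_i$.

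Now let $F_i$ extend $P_i$. The curvature of (\ref{model}) at $0$ has the same $\h$-component as $R$. Lemma \ref{rest} with $k=0$ makes it equal to $R$, and Lemma \ref{hol} makes the holonomy algebra equal to $\g$. $\Box$

\medskip
{\bf Proof of Theorem \ref{T2}.}
It is clear that 2) implies 3).

{\it 1) implies 2).} Consider the coframes (\ref{model}) with standard data on the symmetric factors. We show that such a coframe can be changed, within this class, by any closed homogeneous form $\rho$ of degree $l$ whose value at each point lies in $\R(\g)$.

The $\h_i$-component of $\rho$ is $\rho_i+\pi_i\wedge du$, where $\rho_i$ and $\pi_i$ are forms in $dx_i$ with values in $\R(\k_i)$ and $\P(\h_i)$. This component is closed and involves only $dx_i$ and $du$. Hence its coefficients depend only on $(x_i,u)$, and $d_x\rho_i=0$.

First we realize $\rho_i$. For a free factor, Lemma \ref{fam} does this by changing $\vt_i$ by $O(l+2)$. The error in (\ref{closed}) is then $O(l)$. By (\ref{ideal}) and Lemma \ref{curved}, it is removed by changing $F_i$ by $O(l+1)$. For a symmetric factor $\rho_i=cu^lR_*$, because the second Bianchi identity forces the coefficient of $R_*$ to be independent of $x_i$. We add $cu^l$ to $\lambda(u)$, and keep $K$ and the initial values in (\ref{kill}). This also changes $\vt_i$ by $O(l+2)$ and $F_i$ by $O(l+1)$. In both cases $A$ and $f$ change by $O(l+2)$. Subtracting the resulting symbol from $\rho$, we may assume that all $\rho_i$ vanish.

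Now $d_x\pi_i=0$, so $\pi_i=d_xG_i$ with $G_i$ homogeneous of degree $l+1$ and $\h_i$-valued. Since $\pi_i\in\P(\h_i)$, the function $G_i$ is a closed 2-form on flat $E_i$ for each $u$. By Lemma \ref{curved} or Lemma \ref{sym}, we can add $G_i+O(l+2)$ to $F_i$ while preserving (\ref{closed}) and the class of data. This changes $\Theta$ by a symbol with the $\h_i$-component $\pi_i\wedge du$. What remains of $\rho$ is realized by Lemma \ref{rest}.

Let $\tilde g$ be admissible of order $k$. We start from the flat metric. Suppose that a metric $g$ of our class has the same $\nabla^jR$ at $0$ as $\tilde g$ for $j<l$, where $l\leq k$. In normal coordinates their coframes differ by a symbol $\rho$ of degree $l$. By (\ref{symb}), $\partial^l\rho=\nabla^l\tilde R-\nabla^lR$, so $\rho$ takes values in $\g$. Changing $g$ by $\rho$ within our class gives agreement for $j\leq l$. After the step $l=k$ we apply Lemma \ref{hol}.

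{\it 3) implies 1).} Let $\h_i$ be quaternionic, and let $0\neq W_0\in\R(\spp(m))$. Apply Lemma \ref{fam} to the constant family $dx_i$ and the form $uW_0$. Solve (\ref{closed}) by Lemma \ref{curved} with $\f=\spp(m)$ and $F_i=O(2)$, and let all other data be trivial. We obtain a $\g$-coframe $dy+\eta+O(4)$ with $\eta$ cubic. Its symbol $\rho$ has $\rho_i=uW_0$.

Add $\eta$ to the coframe of the product of $\mathbb{H}P^m$ with the flat space $E_i^\perp$. By (\ref{symb}), the resulting metric has $R=R_*$ and $\nabla R=\partial\rho$ at $0$. So it is admissible of order $1$.

Suppose that a smooth $\g$-coframe has the same two tensors at $0$. In the notation of Lemma \ref{rigid}, we have $\lambda=1$, $w=0$ and $W=0$ at $0$. So $q$ is tangent to the fibre through $0$, and $W$ vanishes on this fibre. The map $R\mapsto W$ is $\g$-equivariant, so the $W$-component of $\nabla_qR$ at $0$ is zero. But this component equals $W_0$, a contradiction. $\Box$

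\medskip
{\bf Proof of Theorem \ref{T3}.}
Part 2) is contained in Lemma \ref{rigid}. For part 1), we solve (\ref{closed}) on the free factors by (\ref{ideal}) and Lemma \ref{curved}. On a symmetric factor the curvature is $\lambda(u)R_*$, so passing to normal coordinates replaces the family by $\vt_{\lambda(u)}$. On the symmetric and quaternionic factors $\la\dot\vt_i\wedge\vt_i\ra=0$, and we take $F_i=0$. The hypothesis of Lemma \ref{hol} holds, and that lemma does not change the wave fronts. $\Box$

\medskip
{\bf Proof of Corollary \ref{C}.}
The values of $R\in S^2\g$ span $\g$ if and only if $R$ is nondegenerate. With respect to $\g\cong\h\oplus(p\wedge N)$, the tensor $R$ is a block matrix with diagonal blocks $R_0=\sum R_i$ and $T$, and with off-diagonal block $P=\sum P_i$. The block $T$ is arbitrary. It can be chosen to make $R$ nondegenerate if and only if the values of $R_0$ and $P$ together span $\h$. Indeed, necessity is clear. Conversely, if these values span $\h$, then $PP^t$ is positive on $\ker R_0$. So for $T=t\cdot{\rm id}$ and large $t$, the Schur complement $R_0-t^{-1}PP^t$ is nondegenerate.

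Every uncoupled factor has a surjective $R_i$. For the isotropy algebras of symmetric spaces, take the curvature of that space. The remaining algebras $\su(m)$, $\spp(m)$, $\g_2$, $\spin(7)$ are simple and contain $\su(2)\subset\so(4)$. Their complexifications therefore have a basis of decomposable bivectors. The sum of the squares of these bivectors is a nondegenerate complex curvature tensor, and so a generic real one is nondegenerate too. For a coupled $\un(m)$, take $R_i$ onto $\su(m)$ and $P_i$ with non-zero trace.

For a coupled symmetric factor, $R_i=0$ and $P_i=R_*(\cdot,w)$. This map is surjective if and only if the stabilizer of $w$ in $\h_i$ is zero. Such a vector exists exactly when the non-compact symmetric space belongs to a split real Lie algebra. Among Hermitian spaces these are ${\rm Sp}(2m,\Real)/{\rm U}(m)$. Together with Theorem \ref{T1}, this proves the second statement.

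For the first statement, use the construction of Theorem \ref{T1} with these choices, except on the coupled symmetric factors. There take $\vt_i=dx_i$ and $F_i=\frac12R_*(x_i,Jx_i)$, where $J$ is the complex structure. For a suitable $T$, the values of $R$ at $0$ span the kernel of the projection of $\g$ onto the sum of these factors. The $\h_i$-component of $(\nabla_aR)(b,q)$ at $0$ is $R_*(b,Ja)$ for $a,b\in E_i$, and these elements span $\h_i$. $\Box$

\begin{thebibliography}{99}
\bibitem{Al} D. V. Alekseevsky, Riemannian spaces with exceptional holonomy groups, Funct. Anal. Appl. 2 (1968), 97--105.
\bibitem{AKM} B. Ammann, K. Kr\"oncke, O. M\"uller, Construction of initial data sets for Lorentzian manifolds with lightlike parallel spinors, Comm. Math. Phys. 387 (2021), 77--109.
\bibitem{BS} B. Banos, A. Swann, Potentials for hyper-K\"ahler metrics with torsion, Class. Quantum Grav. 21 (2004), 3127--3135.
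\bibitem{BLL} H. Baum, K. L\"arz, T. Leistner, On the full holonomy group of special Lorentzian manifolds, arXiv:1204.5657.
\bibitem{BM} H. Baum, O. M\"uller, Codazzi spinors and globally hyperbolic manifolds with special holonomy, Math. Z. 258 (2008), 185--211.
\bibitem{Baz} Ya. V. Bazaikin, Globally hyperbolic Lorentzian manifolds with special holonomy groups, arXiv:0909.3630.
\bibitem{BI} L. B\'erard-Bergery, A. Ikemakhen, On the holonomy of Lorentzian manifolds, Proc. Sympos. Pure Math. 54, Part 2 (1993), 27--40.
\bibitem{Bou} C. Boubel, On the holonomy of Lorentzian metrics, Ann. Fac. Sci. Toulouse 16 (2007), 427--475.
\bibitem{Br87} R. L. Bryant, Metrics with exceptional holonomy, Ann. of Math. 126 (1987), 525--576.
\bibitem{Br96} R. L. Bryant, Classical, exceptional, and exotic holonomies: a status report, S\'emin. Congr. 1, Soc. Math. France (1996), 93--165.
\bibitem{Br00} R. L. Bryant, Pseudo-Riemannian metrics with parallel spinor fields and vanishing Ricci tensor, S\'emin. Congr. 4, Soc. Math. France (2000), 53--94.
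\bibitem{Ei} D. Eisenbud, Commutative Algebra with a View Toward Algebraic Geometry, Springer, 1995.
\bibitem{G05} A. S. Galaev, The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds, Differential Geom. Appl. 22 (2005), 1--18.
\bibitem{G06} A. S. Galaev, Metrics that realize all Lorentzian holonomy algebras, Int. J. Geom. Methods Mod. Phys. 3 (2006), 1025--1045.
\bibitem{G10} A. S. Galaev, One component of the curvature tensor of a Lorentzian manifold, J. Geom. Phys. 60 (2010), 962--971.
\bibitem{G15} A. S. Galaev, Holonomy groups of Lorentzian manifolds, Russian Math. Surveys 70 (2015), 249--298.
\bibitem{KN} S. Kobayashi, K. Nomizu, Foundations of Differential Geometry I, Interscience, 1963.
\bibitem{Le} T. Leistner, On the classification of Lorentzian holonomy groups, J. Differential Geom. 76 (2007), 423--484.
\bibitem{LL} T. Leistner, A. Lischewski, Hyperbolic evolution equations, Lorentzian holonomy, and Riemannian generalised Killing spinors, J. Geom. Anal. 29 (2019), 33--82.
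\bibitem{Ma} B. Malgrange, \'Equations de Lie II, J. Differential Geom. 7 (1972), 117--141.
\bibitem{RC} R. Reyes Carri\'on, A generalization of the notion of instanton, Differential Geom. Appl. 8 (1998), 1--20.
\bibitem{Sa} S. M. Salamon, Differential geometry of quaternionic manifolds, Ann. Sci. \'Ecole Norm. Sup. 19 (1986), 31--55.
\bibitem{Sw} A. Swann, HyperK\"ahler and quaternionic K\"ahler geometry, Math. Ann. 289 (1991), 421--450.
\end{thebibliography}
\end{document}
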